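# Edge Clique Covers of Claw-free Graphs: a Short Proof with One Case Left Out

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javadi and Hajebi proved that the edges of a connected claw-free graph with $n$ vertices and independence number at least three can be covered by $n$ cliques, and they found all graphs that need $n$. Most of their 95 pages concern antiprismatic graphs. We give a short proof of their theorem, equality cases included, for every graph that has independence number at least four or has no induced copy of $L$, the line graph of $K_{3,3}$ minus an edge. **This falls short of the full theorem:** graphs with independence number three that contain $L$ are not settled here. The proof uses no classification of antiprismatic graphs.

## 1. Introduction

All graphs are finite and simple. A *triad* is a stable set of size three, and a graph is *claw-free* if no neighbourhood contains a triad. A *cover* of $G$ is a family of cliques such that each edge lies in one of them, and $\mathrm{cc}(G)$ is the least size of a cover.

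Chen et al. [2] proved $\mathrm{cc}(G)\le n$ for quasi-line graphs on $n$ vertices and asked about claw-free graphs. See [7] for a weaker general bound and [1] for triad-free graphs. When there is a triad, Javadi and Hajebi [6] answered the question.

Let $C_n^p$ be the graph on $\mathbb Z_n$ in which vertices at circular distance at most $p$ are adjacent. Let $D_k$ be obtained from $C_{2k}^2$ by adding two nonadjacent *caps*, one joined to the even vertices and one to the odd vertices. Thus $D_5$ is the icosahedron, and $D_4$ is the complement of the "twister". We call $D_4$, $D_5$ and the graphs $C_n^p$ with $n\ge 3p+3$ *exceptional*.

**Theorem 1.1** ([6]). *Let $G$ be a connected claw-free graph on $n$ vertices with $\alpha(G)\ge3$. Then $\mathrm{cc}(G)\le n$, with equality if and only if $G$ is exceptional.*

We prove the following part of it.

**Theorem 1.2.** *The conclusion of Theorem 1.1 holds if $\alpha(G)\ge4$, and it holds if $G$ has no induced subgraph isomorphic to $L$.*

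The argument reduces Theorem 1.1 to antiprismatic graphs containing $L$, such as the Schläfli graph. I have not found a short treatment of these graphs, and for them [6] is still needed.

Like [6], we use the structure theorems of Chudnovsky and Seymour in [5]. Unlike [6], we do not use their classification of prismatic graphs [4]. Instead we work with a smallest counterexample, and we usually build two covers whose sizes add up to less than $2n$.

No result of [6] is assumed, but several ideas come from it: the lower bounds of Section 3, the breadth-first cliques of Section 5, the cyclic covers of Sections 7 and 8.1, the replacement of four cliques by three in Section 8.1, and the device of choosing between two covers. Lemma 8.5 adapts its cover of a "ring of five". The vertex partitions in Lemmas 8.5 and 8.6 go back to [4], and simplicial cliques to [3]. Removing homogeneous pairs before applying the structure theorem is standard; see [8].

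Sections 2 and 3 recall the structure theorems and treat the exceptional graphs. Section 4 deduces Theorem 1.2 from results proved in Sections 5–8.

### 1.1. Notation and terminology

We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. We put $M(v)=V(G)\setminus N[v]$ and $N(v,X)=N(v)\cap X$, and we write $X+v$ for $X\cup\{v\}$. In a claw-free graph,
$$N(u)\cap M(v)\ \text{ is a clique whenever } u,v \text{ are adjacent.}\tag{$*$}$$

Two distinct vertices $x,y$ are *nested* if $N[y]\subseteq N[x]$. A *W-join* is a pair of disjoint cliques $A,B$, neither complete nor anticomplete to each other, such that every other vertex is complete or anticomplete to $A$, and likewise to $B$. A nonempty clique $Q$ is *simplicial* if $N(u)\setminus Q$ is a clique for all $u\in Q$. A graph is *antiprismatic* if every vertex outside a triad has exactly two neighbours in that triad.

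## 2. Global structure of claw-free graphs

Let $F$ be a set of disjoint pairs of vertices of $H$. A *thickening* of $(H,F)$ replaces each vertex $v$ by a nonempty clique $X_v$. If $\{u,v\}\notin F$, then $X_u$ is complete or anticomplete to $X_v$ according as $u,v$ are adjacent or not. If $\{u,v\}\in F$, it is neither.

A *long circular interval graph* has its vertices on a circle. Two vertices are adjacent when they lie in a common member of a given family of arcs, no three of which cover the circle.

We need only weak forms of the two main theorems of [5].

**Theorem 2.1** ([5]). *Let $G$ be a connected claw-free graph. Then $G$ has a simplicial clique, or $V(G)$ is a union of three cliques, or $G$ is a thickening of some $(H,F)$ where $H$ is*

- *the icosahedron, possibly with one vertex or two adjacent vertices deleted,*
- *a long circular interval graph, or*
- *antiprismatic.*

In [5] the first outcome is a non-trivial strip-structure. By the axioms of such a structure, any nonempty clique along which strips are glued is simplicial.

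**Theorem 2.2** ([5], the worn hex-chain theorem). *Let $G$ be claw-free, with $V(G)$ a union of three cliques. Then $V(G)$ can be partitioned into sets called terms, and each term $\Omega$ into three cliques $A,B,C$, so that the following hold.*

1. *Every triad lies within one term.*
2. *Each vertex outside $\Omega$ is complete to two of $A,B,C$, and none of its neighbours in the third lies in a triad.*
3. *$G[\Omega]$ is a thickening of some $(H,F)$, with each $X_v$ inside $A$, $B$ or $C$, and $(H,F)$ has one of the types* (a)–(e) *below.*

**(a)** $H$ is antiprismatic, and each pair of $F$ is a non-edge whose addition leaves $H$ antiprismatic.

In the other types every vertex is in a triad of $H\setminus F$, the graph $H$ with the pairs of $F$ made nonadjacent. We describe these types only for $F=\emptyset$. A *cross edge* is an edge between two of $A,B,C$.

**(b)** $H$ is a long circular interval graph, and $A,B,C$ occupy consecutive arcs.

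**(c)** $H$ is the line graph of a bipartite graph, one side of which consists of three vertices of degree at least three. Their stars are $A,B,C$.

**(d)** $a_0\in A\subseteq\{a_0,\dots,a_m\}$, $b_0\in B\subseteq\{b_0,\dots,b_m\}$ and $C\subseteq\{c_1,\dots,c_m\}$, with $|C|\ge2$. The cross edges are $a_ib_i$, $a_ic_j$ and $b_ic_j$ for distinct $i,j\ge1$.

**(e)** There are two sporadic cases.

- $(A,B,C)=(\{v_1,v_2,v_3\},\{v_4,v_5,v_6\},\{v_7,v_8\})$, where $v_3,v_4$ may be absent. The cross edges are those of the triangles $v_1v_6v_7$, $v_2v_3v_4$ and $v_3v_4v_5$.
- $(A,B,C)=(\{v_1,v_2\},\{v_3,\dots,v_6,v_9\},\{v_7,v_8\})$, where $v_3,\dots,v_6$ may be absent. The cross edges are those of the triangle $v_1v_8v_9$ and some of $v_2v_3$, $v_2v_4$, $v_7v_5$, $v_7v_6$.

## 3. Equality cases

**Lemma 3.1.** *An exceptional graph on $n$ vertices has $\mathrm{cc}=n$.*

*Proof.* The $n$ cliques $\{i,\dots,i+p\}$ cover $C_n^p$, and no clique contains two of the edges $\{i,i+p\}$.

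Cliques of $D_4$ and $D_5$ have at most three vertices. A vertex whose neighbourhood is a 5-cycle is in at least three members of any cover, and a cap of $D_4$ is in at least two. Hence $\mathrm{cc}(D_5)\ge12$ and $\mathrm{cc}(D_4)\ge\lceil28/3\rceil=10$.

The dodecahedron has a stable set of size eight, namely an inscribed cube. So $D_5$ has eight faces of which no two share an edge, and the other twelve faces form a cover. With caps $e$ (even) and $o$ (odd), $D_4$ is covered by
$$e02,\ e46,\ o13,\ o57,\ 234,\ 345,\ 670,\ 701,\ 12,\ 56.\qquad\square$$

**Lemma 3.2.** *Let $H$ be exceptional and $y\in V(H)$. Let $E\subseteq M(y)$ be a nonempty clique such that $N(y)\setminus N(v)$ is a clique for all $v\in E$. Then some minimum cover of $H$ has a member $K$ with $E\subseteq K\subseteq E\cup N(y)$.*

*Proof.* Let $H=C_n^p$ and $y=0$. Unless $v=\pm(p+1)$, the set $M(v)$ is an interval of at least $p+2$ vertices containing $-1,0,1$, so it contains two nonadjacent neighbours of $0$. The vertices $\pm(p+1)$ are nonadjacent. Hence we may assume $E=\{p+1\}$, and we take $K=\{1,\dots,p+1\}$.

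In $D_5$ no vertex $v$ qualifies.

In $D_4$, if $y=0$ then $E=\{4\}$, and we take $K=\{2,4,e\}$. If $y=e$ then $E$ is $\{i\}$ or $\{i,i+2\}$ with $i$ odd, and we take $\{i-1,i,i+1\}$ or $\{i,i+1,i+2\}$ respectively. Every triangle belongs to some rotation of the cover above. $\square$

## 4. Outline of the proof

Call a connected claw-free graph $G$ on $n$ vertices *critical* if

- $\alpha(G)\ge3$, $G$ is not exceptional, and $\mathrm{cc}(G)\ge n$;
- Theorem 1.1 holds for every connected proper induced subgraph $H$ with $\alpha(H)=\alpha(G)$.

The following results are proved in Sections 5–8.

**Theorem 4.1.** *A critical graph has no simplicial clique.*

**Theorem 4.2.** *A critical graph has no nested vertices and no W-join. Moreover, it is antiprismatic or its vertex set is a union of three cliques.*

**Theorem 4.3.** *A critical graph whose vertex set is a union of three cliques is antiprismatic.*

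**Theorem 4.4.** *A critical antiprismatic graph has an induced copy of $L$.*

*Proof of Theorem 1.2.* By Lemma 3.1, a counterexample to Theorem 1.1 has a critical induced subgraph with the same independence number. By Theorems 4.2–4.4, this subgraph is antiprismatic and contains $L$. An antiprismatic graph has no stable set of size four. $\square$

## 5. Claw-free graphs with a simplicial clique

*Proof of Theorem 4.1.* Suppose that $Q$ is a simplicial clique of a critical graph $G$. Let $V_0=Q,V_1,\dots,V_d$ be the distance layers from $Q$, so $d\ge1$. For $u\in V_i$, call its neighbours in $V_{i-1}$ its *parents* and those in $V_{i+1}$ its *children*. When $i\ge1$, a neighbour of $u$ in $V_i$ sharing no parent with $u$ is a *cousin*.

Let $K_u$ consist of $u$, its children and its cousins. It is a clique, by $(*)$ or because $Q$ is simplicial. In particular, cousins have the same children. The $n+1$ cliques $Q$ and $K_u$ $(u\in V(G))$ form a cover.

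Call $u$ *spare* if it has a cousin or has no child. If no two members of a set of spare vertices are cousins, their cliques can all be dropped. So any two spare vertices are cousins, and the spare vertices are exactly those of $V_d$. If $|V_d|\ge3$, replacing their cliques by $V_d$ saves two. Hence $|V_d|\le2$.

Dropping one clique of $V_d$ leaves $n$ cliques, so no further saving is possible. This gives:

(1) *$|Q|\ge2$, and for $i<d$, adjacent vertices of $V_i$ have different sets of children.*

The parents of a vertex with a child or a cousin form a clique, by $(*)$. So if $|V_i|=1$ with $0<i<d$, then $|V_{i-1}|=1$ by (1). As $|Q|\ge2$, it follows that $|V_i|\ge2$ for all $i<d$.

If $|V_d|=1$, then $V_{d-1}$ is stable by (1). If $|V_d|=2$, each vertex of $V_d$ has a single parent. In both cases $V_{d-1}$ consists of two vertices with one child each.

Suppose that $V_i=\{y,y'\}$ has this form, where $0<i<d$. If $y,y'$ were adjacent, their children would differ. By $(*)$, each parent of one would be a parent of the other, and (1) would give $|V_{i-1}|=1$. So $y,y'$ are nonadjacent. They have no common parent, and by (1) each has just one parent. Thus $V_{i-1}$ has the same form.

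It follows that $G$ is a cycle, and so $G$ is exceptional, a contradiction. $\square$

## 6. Thickenings and long circular interval graphs

*Proof of Theorem 4.2.* Let $G$ be critical.

(1) *$G$ has no nested vertices.*

Suppose $N[y]\subseteq N[x]$, and let $H=G-x$. Then $\alpha(H)=\alpha(G)$. If $H$ is disconnected, then $N(y)$ is a clique by $(*)$, contrary to Theorem 4.1.

So $H$ is connected. In a minimum cover of $H$, add $x$ to every clique containing $y$. The remaining edges go from $x$ to the clique $E=N(x)\cap M(y)$, so $\mathrm{cc}(G)\le\mathrm{cc}(H)+1$. Hence $H$ is exceptional and $E\ne\emptyset$.

For $v\in E$, the set $N_H(y)\setminus N(v)$ is a clique by $(*)$. Start from the cover given by Lemma 3.2, and add $x$ to $K$ as well. This covers $G$ with $n-1$ cliques, which proves (1).

(2) *$G$ has no W-join.*

Suppose that $(A,B)$ is one. By (1), $|A|,|B|\ge2$. Choose nonadjacent $a\in A$ and $b\in B$, and delete the rest of $A\cup B$ to obtain $H$. Then $\alpha(H)=\alpha(G)$. If $H$ is disconnected, then $a,b$ have no common neighbour in $H$, and $A\cup N_H(a)$ is a simplicial clique of $G$ by $(*)$.

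So $H$ is connected. In a minimum cover of $H$, replace $a$ by $A$ and $b$ by $B$. Another $\min(|A|,|B|)$ cliques cover the edges between $A$ and $B$. The total is less than $n$ unless $H$ is exceptional and $|A|=|B|=2$.

In that case, by (1), $A=\{a,a'\}$ and $B=\{b,b'\}$ are joined by exactly the edges $ab'$ and $a'b$. So $N_H(a)\setminus N(b)$ is a clique. Apply Lemma 3.2 with $y=a$ and $E=\{b\}$. Use $(K-b)+a+b'$ and $(K-b)+a'+b$ both in place of $K$ and for the edges between $A$ and $B$. The edge $bb'$ is still covered, since $b$ has a neighbour in $H$ outside $K$. This gives $n-1$ cliques and proves (2).

By (1) and (2), if $G$ is a thickening of $(H,F)$, then $F=\emptyset$ and $G=H$. By Theorems 2.1 and 4.1, two cases remain.

Suppose that $G$ comes from the icosahedron. Deleting the even cap of $D_5$ leaves eleven vertices, covered by the ten triangles $\{o,i,i+2\}$ and $\{i-1,i,i+1\}$ with $i$ odd. If the vertex $0$ is also deleted, replace $\{o,1,3\}$ and $\{1,2\}$ by $\{1,2,3\}$. So neither graph is critical.

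Suppose that $G$ is a long circular interval graph, with its vertices numbered clockwise. Let $r(v)$ be the last vertex reached clockwise from $v$ within one arc. We have $r(v)\ne v$, since otherwise $N(v)$ is a clique. If $r(v+1)=r(v)$, then $N[v+1]\subseteq N[v]$. So $r$ increases strictly around the circle, and $r(v)-v$ is a constant $p$. Then $G=C_n^p$ is exceptional. $\square$

## 7. Three-cliqued claw-free graphs

*Proof of Theorem 4.3.* Suppose that $G$ is critical and that some vertex outside a triad $\tau$ has at most one neighbour in $\tau$. By Theorem 2.2, this vertex and $\tau$ lie in one term $\Omega$. Let $A,B,C,H,F$ be as in that theorem.

(1) *If $u$ is in a triad of $H\setminus F$, then $|X_u|=1$ and $u$ is in no pair of $F$.*

If $u$ is in no pair of $F$, all vertices of $X_u$ are in triads. Any two of them would be nested, so $|X_u|=1$.

Suppose $\{u,u'\}\in F$. Then $u'$ is also in a triad of $H\setminus F$; in type (a) it belongs to every triad containing $u$. Hence each vertex of $X_u$ with a non-neighbour in $X_{u'}$ is in a triad of $G$, and vice versa. If $x\in X_u$ is such a vertex and $x'\in X_u$ is complete to $X_{u'}$, then $N[x]\subseteq N[x']$, which is impossible. So all vertices of $X_u\cup X_{u'}$ are in triads, and $(X_u,X_{u'})$ is a W-join. This proves (1).

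In type (a), (1) shows that every vertex of $\Omega\setminus\tau$ has two neighbours in $\tau$, a contradiction. So $F=\emptyset$, $G[\Omega]=H$, and every vertex of $\Omega$ is in a triad.

In type (b), the sets $N(a,B)$ with $a\in A$ are proper initial segments of $B$. They are distinct, because $G$ has no nested vertices. So $|A|\le|B|$, and similarly $|B|\le|C|\le|A|$. It follows that $H=C_{3p+3}^p$ with $p=|A|-1$. This graph is antiprismatic, again a contradiction.

(2) *The cross edges of $H$ are covered by at most $|\Omega|-4$ cliques.*

In type (c), take the stars of size at least two at the other side of the bipartite graph. There are at most $|\Omega|/2$ of them, and $|\Omega|\ge9$. In type (d), take $(\{a_i,b_i\}\cap\Omega)\cup(C-c_i)$ for each $i\ge1$ such that $a_i$ or $b_i$ is present. There are at most $|A|+|B|-2$ of these. In type (e), use those of the listed triangles that contain a cross edge. In its second case, add one clique at $v_2$ and one at $v_7$ when needed. This proves (2).

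Partition $V(G)\setminus\Omega$ into sets $A',B',C'$ that are anticomplete to $C,A,B$ respectively. They are cliques, since no triad meets two terms. To the cliques of (2) add $A\cup A'$, $B\cup B'$ and $C\cup C'$. For each $u\in A'$ add $B\cup N(u,B')+u$, and do the same cyclically for $B'$ and $C'$. This is a cover of size at most $n-1$, a contradiction. $\square$

## 8. Antiprismatic graphs

In this section $G$ is critical and antiprismatic and has no induced $L$. We derive a contradiction, which proves Theorem 4.4.

Call a non-edge inside $M(v)$ a *pair at $v$*. We use the following fact throughout.

**(A)** *Two triads share at most one vertex. Thus the pairs at $v$ are disjoint. Each neighbour of $v$ is adjacent to exactly one vertex of each pair at $v$.*

A *node* is a vertex lying in at least two triads. A *$k$-cycle of triads* consists of distinct nodes $x_1,\dots,x_k$ and distinct triads $T_i\supseteq\{x_i,x_{i+1}\}$, with indices modulo $k$. By (A) there is no 3-cycle of triads. A 4-cycle of triads has eight vertices, and (A) determines all adjacencies among them: they induce $L$. So **there is no 4-cycle of triads**. This is our only use of the hypothesis on $L$.

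### 8.1. Triads without a node

**Lemma 8.1.** *Every triad contains a node.*

*Proof.* Suppose that $T=\{x,y,z\}$ contains none. Then its *classes* $X=M(x)\setminus T$, $Y=M(y)\setminus T$ and $Z=M(z)\setminus T$ are cliques partitioning $V(G)\setminus T$. For distinct classes $P,Q$, let $t\in T$ be complete to both, and put
$$\mathcal N(P,Q)=\{N(u,Q)+u+t:\ u\in P\}.$$

(1) *For any two classes, some vertex of the first has no neighbour in the second.*

Suppose that every vertex of $Z$ has a neighbour in $Y$. The family
$$\mathcal N(X,Y)\cup\mathcal N(Y,Z)\cup\mathcal N(Z,X)\cup\{X+y,\ Y+z,\ Z+x\}$$
is a cover of size $n$. As $Z+x$ cannot be dropped, some $z_1,z_2\in Z$ have no common neighbour in $Y$. Consider the covers
$$\mathcal A=\mathcal N(X,Y)\cup\mathcal N(X,Z)\cup\mathcal N(Y,Z)\cup\{X,\ Y+z,\ Z+y\},$$
$$\mathcal B=\mathcal N(Z,X)\cup\mathcal N(Z,Y)\cup\mathcal N(Y,X)\cup\{Z+x,\ Y+x,\ X+y,\ X+z\}.$$
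Their sizes add up to $2n+1$.

In $\mathcal B$, replace the four cliques indexed by $z_1,z_2$ with the three cliques
$$(N(z_1)\cap M(z_2))+z_1,\quad (N(z_2)\cap M(z_1))+z_2,\quad (N(z_1,X)\cap N(z_2))+z_1+z_2+y.$$
If every vertex of $X$ has a neighbour in $Y$, drop $X+z$ from $\mathcal B$. Otherwise enlarge a two-element member of $\mathcal N(X,Y)$ to $X+z$, and drop $X$ from $\mathcal A$. The sizes now add up to $2n-1$, a contradiction. This proves (1).

Put $(x_0,y_0,z_0)=(y,z,x)$ and $(X_0,Y_0,Z_0)=(X,Y,Z)$. Using (1), choose $x_j\in X_{j-1}$, $y_j\in Y_{j-1}$ and $z_j\in Z_{j-1}$ anticomplete to $Y_{j-1}$, $Z_{j-1}$ and $X_{j-1}$ respectively. They form a triad whose classes are
$$X_j=X_{j-1}-x_j+y_{j-1},\quad Y_j=Y_{j-1}-y_j+z_{j-1},\quad Z_j=Z_{j-1}-z_j+x_{j-1}.$$
These are cliques, so the new triad has no node and the process continues.

The vertex $y_i$ is complete to $Y_i$. Hence $x_j\in X$ as long as $Y$ has a vertex not yet chosen, and the same holds cyclically. So $X,Y,Z$ are exhausted together, say after $p$ steps. For $0\le i,j\le p$, the vertex $x_j$ is adjacent to $y_i$ exactly when $i<j$, and likewise cyclically. The order $x_0,\dots,x_p,y_0,\dots,y_p,z_0,\dots,z_p$ shows that $G=C_{3p+3}^p$, a contradiction. $\square$

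### 8.2. The neighbourhood of a node

Let $x$ be a node, $N=N(x)$ and $M=M(x)$. The vertices of $M$ in no pair at $x$ are the *centres*. They form a clique $Z$, and we put $t=|Z|$.

Two pairs $\{m_1,m_3\}$ and $\{m_2,m_4\}$ at $x$ induce a 4-cycle, which we call a *hole*. With indices modulo 4, put
$$B_i=N\cap N(m_{i-1})\cap N(m_i),\qquad H_i=B_i+m_{i-1}+m_i.$$
The *classes* $B_i$ partition $N$, and each $H_i$ is a clique by $(*)$.

A *link* is a non-edge between $B_i$ and $B_{i+1}$. These links are exactly the pairs at $m_{i+2}$ that avoid $x$. A vertex of $N$ in no link is *free*. A pair at $x$ is *plain* if it contains no node. The neighbourhoods in $N$ of its two vertices are then cliques partitioning $N$.

**Lemma 8.2.**

1. *No vertex is in two links.*
2. *A vertex of $B_i$ that is in a link has no neighbour in $B_{i+2}$.*
3. *Every vertex of $N$ has a non-neighbour in $N$.*
4. *If both pairs of the hole are plain, all four classes are nonempty.*

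*Proof.* Two links at one vertex would contradict (A) or give a 4-cycle of triads through $x$. This proves the first statement.

Let $uw$ be a link with $u\in B_i$ and $w\in B_{i+1}$. A vertex of $B_{i+2}$ is adjacent to $m_{i+2}$ and to $w$, so it is not adjacent to $u$. The argument for $w$ is symmetric.

The third statement holds because $x$ is not nested with any vertex. For the fourth, there are no links, so if $B_2$ is empty then so is $B_4$. Then $(\{m_4,m_1\},\{m_2,m_3\})$ is a W-join. $\square$

**Lemma 8.3.** *At most two pairs at $x$ are not plain.*

*Proof.* Suppose that $q_1,q_2,q_3$ are nodes in different pairs at $x$. Choose a pair $P_j\subseteq N$ at $q_j$. For $k\ne j$, let $u_{jk}$ be the vertex of $P_j$ adjacent to $q_k$.

Let $\{j,k,l\}=\{1,2,3\}$. In the hole through $q_j,q_k$, the vertices $u_{jk}$ and $u_{kj}$ lie in opposite classes, so they are nonadjacent by Lemma 8.2. Exactly one of them is adjacent to $q_l$. Otherwise they would form a second link at $u_{jk}$ in the hole through $q_j,q_l$. So exactly one of $u_{jk}=u_{jl}$ and $u_{kj}=u_{kl}$ holds. This cannot be true for all three choices of $\{j,k\}$. $\square$

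We shall cover the edges between $N$ and $M$ in two ways.

**From $N$.** Use the $|N|$ cliques $N(u,M)+u$ with $u\in N$. Call an edge of $G[M]$ *missed* if its ends have no common neighbour in $N$. Let $c$ be the least number of cliques covering the missed edges.

**From $M$.** For a centre $z$, the sets $N(z,B_i\cup B_{i+1})$ are cliques by $(*)$. So two cliques cover the edges from $z$ to $N$. One suffices if $N(z,N)$ is a clique, and none is needed if it is empty. Let $2t-\sigma$ be the resulting total over all centres.

**(B)** *The missed edges that meet $Z$ are covered by at most $\sigma$ cliques.*

Indeed, a centre $z$ on a missed edge contributes to $\sigma$, because $N(z,N)$ is then a clique by $(*)$. If $\sigma=1$, only one centre is on missed edges, and it has a neighbour in $N$. It therefore misses at most one vertex of each pair, and one clique suffices. In general two suffice: $Z$ together with one vertex from each pair, and $Z$ together with the other vertices.

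### 8.3. How the triads meet

**Lemma 8.4.** *Every node is in exactly two triads.*

*Proof.* Suppose that there are $k\ge3$ pairs at $x$, so $n=|N|+1+2k+t$. By Lemma 8.3, we can choose the hole so that all other pairs are plain. One of these splits $N$ into cliques $U,V$ with $|U|\le|V|$. Both of our covers contain $V+x$ and the cliques $N(u,V)+u+x$ for $u\in U$.

The first cover also has $U$, the cliques from $N$, and $c$ cliques for the missed edges.

The second cover also has:

- $H_1,\dots,H_4$, and $N(q,N)+q$ for the $2k-4$ other paired vertices $q$;
- the $2t-\sigma$ cliques for the centres;
- $k+1$ cliques covering $G[M]$. If the pairs are $\{q_i,q_i'\}$, these are $Z\cup\{q_1,\dots,q_k\}$ and the sets $Z\cup\{q_i\}\cup\{q_j':j\ne i\}$.

The two sizes add up to at most $2n-1+(c-\sigma)-(k-3)$. Let $c'$ be the number of cliques needed for the missed edges between paired vertices. By (B), $c-\sigma\le c'$. So it suffices to save $c'-(k-3)$ cliques in the second cover. Note that $H_i$ can be dropped when $B_i=\emptyset$.

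By Lemma 8.2, no edge between two plain pairs is missed. If $m$ is a node in a pair $\{m,m'\}$, then $m'$ is complete to a pair at $m$ inside $N$. So no edge from $m'$ to another paired vertex is missed.

Suppose that at most one pair is not plain and that $c'>0$. All edges counted by $c'$ then meet one node $m$. Choose the hole to contain one of them. If $m$ has a neighbour in $N$, then $c'=1$ and some class is empty. Otherwise $c'\le2$ and two classes are empty. Either way we are done.

So we may assume that $m_3,m_4$ are nodes. There are links $uw$ and $w'v$ with $u\in B_1$, $w,w'\in B_2$ and $v\in B_3$. Let $\{q,q'\}$ be a plain pair with $q$ adjacent to $u$. Nonadjacent vertices of $N$ have different neighbours in this pair. By Lemma 8.2, it follows that $q$ is complete to $B_1+w'$, that $q'$ is complete to $B_3+w$, and that $B_4=\emptyset$.

Thus $H_4$ can be dropped. The edges counted by $c'$ are $m_3m_4$ and those of the form $m_3q$ or $m_4q'$, so $c'\le2$. This suffices when $k\ge4$. If $k=3$, add $q$ to $H_1$ and $q'$ to $H_3$. The four cliques covering $G[M]$ can then be replaced by $Z+q+m_2+m_3$, $Z+q'+m_4+m_1$ and $\{m_3,m_4\}$, which is a second saving. $\square$

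**Lemma 8.5.** *There is no 5-cycle of triads.*

*Proof.* Suppose that the triads $\{a_{i+2},b_i,a_{i+3}\}$, $i\in\mathbb Z_5$, form one. By (A), the $b_i$ form a clique, and the other edges among these ten vertices are those of the triangles $\{a_i,b_{i+1},a_{i+2}\}$.

Let $v$ be another vertex. If $a_i$ were its only non-neighbour among $a_1,\dots,a_5$, then $\{v,a_i,b_i\}$ would be a third triad on $a_i$. So the non-neighbours of $v$ among the ten vertices are either $b_1,\dots,b_5$, or $a_{i-1},b_i,a_{i+1}$ for some $i$. Let $W$ and $V_i$ be the corresponding sets of vertices, and let $V=\bigcup V_i$. By (A), $W$ is a clique. By Lemma 8.4, so is $V_i\cup V_{i+2}\subseteq M(a_{i+1})$.

Take the following cliques:

- $\{b_1,\dots,b_5\}$, and $V_i\cup V_{i+2}\cup\{a_i,b_{i+1},a_{i+2}\}$ for each $i$;
- for $i=1,2,3$, the set $W+a_i+a_{i+2}$ together with the vertices of $V_i\cup V_{i+2}$ that are complete to $W$;
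- $N(v,V_{i+1})+v+b_{i+2}+b_{i+3}$ for each $i$ and each $v\in V_i$;
- $(W-w)\cup(M(w)\cap V)$ for each $w\in W$.

The last sets are cliques by (A): a vertex of $M(w)\cap V_i$ has $b_i$ as its only non-neighbour in $M(w)$, and $w$ as its only non-neighbour in $W$. This is a cover of size $9+(n-10)=n-1$, a contradiction. $\square$

**Lemma 8.6.** *No triad consists of three nodes.*

*Proof.* Suppose that $\{s_1,s_2,s_3\}$ does, and let $\{s_i,p_i,q_i\}$ be the other triad on $s_i$. Throughout, $\{i,j,k\}=\{1,2,3\}$.

Any two of the pairs $\{p_i,q_i\}$ are joined by a perfect matching. Name the vertices so that $p_1$ is adjacent to $p_2$ and $p_3$. Then $p_2p_3$ is an edge, since otherwise the triad $\{p_2,p_3,q_1\}$ gives a 4-cycle of triads. So the $p_i$ form a triangle, and so do the $q_i$.

Let $v\in M(s_i)$ be another vertex. It cannot be nonadjacent to both $p_j$ and $q_k$, since this also gives a 4-cycle of triads. So its non-neighbours among the nine vertices are $s_i,p_j,p_k$ or $s_i,q_j,q_k$. Let $P_i$ and $Q_i$ be the corresponding sets. By Lemma 8.4, $P_i\cup Q_i$ is a clique.

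(1) *There is at most one non-edge in $P_1\cup P_2\cup P_3$, and likewise in $Q_1\cup Q_2\cup Q_3$.*

A non-edge between $P_i$ and $P_j$ is a pair at $p_k$, so there is at most one for each $k$. Suppose that $uv$ and $u'w$ are non-edges with $u,u'\in P_1$, $v\in P_2$ and $w\in P_3$. If $u\ne u'$, then (A) shows that $w$ is adjacent to $u$ and hence not to $v$. In either case some vertex is in pairs at two of $p_1,p_2,p_3$. This gives a 5-cycle of triads and proves (1).

Take the six sets
$$P_i\cup P_j\cup\{s_k,q_i,q_j\},\qquad Q_i\cup Q_j\cup\{s_k,p_i,p_j\},$$
replacing any that contains a non-edge by two cliques. By (1), this gives at most eight cliques. Add $N(u,Q_i\cup Q_{i+1})+u+p_i$ for each $u\in P_i$, and $N(u,P_i\cup P_{i+1})+u+q_i$ for each $u\in Q_i$. These are cliques by $(*)$. We obtain a cover of size at most $8+(n-9)=n-1$, a contradiction. $\square$

### 8.4. Proof of Theorem 4.4

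Let $x$ be any node. By Lemma 8.4, $M$ consists of the hole and $Z$, so $n=|N|+5+t$. Let $g$ be the number of links. By Lemmas 8.4 and 8.6, $g\le2$, and we may label as follows.

- If $g\ge1$, there is a link $uw$ with $u\in B_1$ and $w\in B_2$.
- If $g=2$, the other link is $w'v$ with $w'\in B_2$ and $v\in B_3$.

Let $F_i$ be the set of free vertices of $B_i$, and let $f_i=|F_i|$. Thus $|N|=\sum f_i+2g$. Let $\varphi$ be the least number of cliques of $G[N]$ covering all its vertices and edges. With $x$ added, they cover $G[N[x]]$. We complete them to a cover of $G$ in three ways.

- Add the cliques from $N$ and $c$ cliques for the missed edges.
- Add $H_1,\dots,H_4$, the cliques $Z+m_1+m_2$ and $Z+m_3+m_4$, and the $2t-\sigma$ cliques for the centres.
- If $|B_4|\le1$, add $H_1,H_2,H_3$ and $Z+m_3+m_4$. For $y\in B_4$, add $N(y,M)+y$. For each centre $z$, add $N(z,B_1)+z+m_4+m_1$ and $N(z,B_2\cup B_3)+z+m_2$. By rotation, this works for any class of size at most one.

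Each cover has size at least $n$. The first cover, and its sums with the second and third, give
$$\varphi+c\ge t+5,\tag{I}$$
$$2\varphi+c-\sigma\ge|N|+4,\tag{II}$$
$$2\varphi+c+|B_i|\ge|N|+6\quad\text{whenever }|B_i|\le1.\tag{III}$$

Every centre is adjacent to one end of each link. So if $g\ge1$, no edge at $m_1$ is missed, and $c\le2$. If $g=2$, no edge at $m_2$ is missed either, and $c\le1$.

(1) *All four classes are nonempty.*

Suppose not. By Lemma 8.2, $g\ge1$, and by symmetry we may assume $B_4=\emptyset$. The same lemma gives $F_2=\emptyset$.

Let $g=1$. The cliques $N(y,B_3)+y+w$ for $y\in F_1$, together with $B_1$ and $B_3+w$, give $\varphi\le f_1+2$. The cliques $N(y,F_1)+y$ for $y\in B_3$, together with $B_1$, $F_1+w$ and $B_3+w$, give $\varphi\le f_3+3$. So $2\varphi\le|N|+3$.

If $g=2$, then $B_1\cup B_2$ and $B_2\cup B_3$ are covered by two cliques each. So $\varphi\le\min(f_1,f_3)+4$ and $2\varphi\le|N|+4$.

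Both cases contradict (III). This proves (1).

(2) *Some node has $g\le1$.*

Suppose not. Then every triad has exactly two nodes, so each link contains one node. A further triad through an end of a link consists of that end, a centre, and a vertex of the opposite class. Call $u$ and $v$ the *outer* ends. In each link, the outer end is the one adjacent to the node of the other pair at $x$.

We may assume that an outer end is a node. Otherwise there are triads $\{z,w,y\}$ and $\{z',w',y'\}$ with $z,z'\in Z$ and $y,y'\in B_4$. By (A), $z'$ is adjacent to $w$, so $z'\ne z$ and $z'$ is nonadjacent to $y$. Then $\{z',w',y\}$ is a triad, so $y$ is a node. It is the outer end of the link $zy$ at the node $m_3$, and we replace $x$ by $m_3$.

By symmetry, let $\{z,u,v'\}$ be a triad with $z\in Z$ and $v'\in B_3$. By Lemma 8.5, $v'\ne v$. So $z$ is adjacent to $v$ and not to $w'$. Each vertex of $B_4$ is adjacent to $u$ and $v'$, so it forms a triad with $z$ and $w'$. Hence $B_4$ has a single vertex $y$.

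Each vertex of $B_1\cup B_3-v$ is adjacent to $w'$ and $y$, so it lies in $M(z)$. By (A), $B_3=\{v,v'\}$ and $v'$ is complete to $F_1$. A vertex of $F_2$ would lie in $M(z)$, hence be adjacent to $y$, and so have no non-neighbour in $N$. Thus $B_2=\{w,w'\}$.

The cliques $B_1+y$, $B_1+w'$, $F_1+w+w'+v'$, $B_3+w$ and $B_3+y$ show that $\varphi\le5$. By (I), $Z=\{z\}$. Now $n\ge12$, but the following eleven cliques cover $G$:
$$B_1+x+w',\quad B_1+y+m_4,\quad H_1,\quad H_2,\quad H_3,\quad H_4,\quad F_1\cup\{x,w,w',v'\},$$
$$B_3+x+y,\quad \{z,w,v,m_2\},\quad \{z,m_3,m_4\},\quad \{z,m_4,m_1\}.$$
This proves (2).

From now on let $g\le1$. By (1), no edge of the hole is missed, so $c\le\sigma$ by (B). Hence (II) gives $2\varphi\ge|N|+4$. Call a free vertex *lonely* if it has no neighbour in the opposite class.

(3) *Every class contains a lonely vertex.*

Using one clique for each vertex of the clique $B_2\cup B_3$, or of the clique $B_3\cup B_4$, gives
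$$\varphi\le f_2+f_3+g+2,\qquad \varphi\le f_3+f_4+g+2.$$
Put
$$\mathcal F_1=\{B_2\cup N(y,B_3)+y:\ y\in F_1\},\qquad \mathcal F_2=\{B_1\cup N(y,B_4)+y:\ y\in F_2\}.$$
Let $\mathcal E$ consist of the clique $F_2+u$ if $g=1$, and be empty otherwise.

Suppose that $B_3$ has no lonely vertex. Then $\mathcal F_1$ covers $G[B_2]$ and the edges between $B_2$ and $B_3$. If $B_4$ has no lonely vertex either, then $\mathcal F_1$, $\mathcal F_2$ and $B_3\cup B_4$ give $\varphi\le f_1+f_2+1$. Otherwise take $\mathcal F_1$, $\mathcal E$, $B_3\cup B_4$, $B_4\cup B_1$, and $N(y,B_2)+y$ for each non-lonely $y\in B_4$. This gives $\varphi\le f_1+f_4+g+1$. Either way $2\varphi\le|N|+3$, a contradiction.

By symmetry, it remains to treat the case where $g=1$, both $B_3$ and $B_4$ have lonely vertices, and $B_1$ has none. Take the three cliques $B_2\cup B_3$, $B_3\cup B_4$ and $B_4\cup B_1$. Adding $\mathcal F_1$ and $\mathcal F_2$ gives $\varphi\le f_1+f_2+3$. Alternatively, add $\mathcal E$, the cliques $B_2\cup N(y,B_1)+y$ for non-lonely $y\in B_3$, and the cliques $N(y,B_2)+y$ for non-lonely $y\in B_4$. This gives $\varphi\le f_3+f_4+2$. Again $2\varphi\le|N|+3$. This proves (3).

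Choose a lonely vertex $\ell_i\in B_i$ for each $i$. For $i=1,2$, let $d_i$ be the smaller of the numbers of non-lonely free vertices in $B_i$ and in $B_{i+2}$. Then $d_i$ cliques inside $F_i\cup F_{i+2}$ cover the edges between $B_i$ and $B_{i+2}$. Since $F_1\cup F_3$ is complete to $F_2\cup F_4$, these cliques can be merged in pairs. Therefore
$$\varphi\le\max(d_1,d_2)+4+g,\qquad |N|\ge2d_1+2d_2+4+2g.$$

It follows that $2\varphi=|N|+4$, that $\min(d_1,d_2)=0$, and that each class has exactly one lonely vertex. In particular, $B_3$ or $B_4$ is a singleton. Now (II) and (III) give $c=\sigma\ge1$. If all missed edges lay inside $Z$, we would have $c=1$ and $\sigma\ge2$. So some edge $zm_i$ with $z\in Z$ is missed. That is, $z$ is anticomplete to $B_i\cup B_{i+1}$.

Since $N[m_{i+2}]\not\subseteq N[z]$, the centre $z$ has a non-neighbour $y$ in $B_{i+2}\cup B_{i+3}$, say in $B_{i+2}$. We use three triads in turn.

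- $\{z,y,\ell_i\}$ is a triad, so $z$ is nonadjacent to $\ell_{i+3}$.
- $\{z,\ell_{i+1},\ell_{i+3}\}$ is a triad, so $z$ is anticomplete to $B_{i+2}$.
- $\{z,\ell_i,\ell_{i+2}\}$ is a triad, so $z$ is anticomplete to $B_{i+3}$.

Thus $N\subseteq M(z)$. By (A), each $\ell_j$ has just one non-neighbour in $N$, so $N$ is the 4-cycle $\ell_1\ell_2\ell_3\ell_4$. Hence $\varphi=4$ and $c\le2$, and (I) gives $t=1$. But then $G=D_4$, with caps $x$ and $z$. This contradiction proves Theorem 4.4. $\square$

## References

[1] P. Charbit, G. Hahn, M. Kamiński, M. Lafond, N. Lichiardopol, R. Naserasr, B. Seamone and R. Sherkati, Edge clique covers in graphs with independence number two, *J. Graph Theory* 97 (2021).

[2] G. Chen, M. S. Jacobson, A. E. Kézdy, J. Lehel, E. R. Scheinerman and C. Wang, Clique covering the edges of a locally cobipartite graph, *Discrete Math.* 219 (2000), 17–26.

[3] M. Chudnovsky and P. Seymour, The roots of the independence polynomial of a clawfree graph, *J. Combin. Theory Ser. B* 97 (2007).

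[4] M. Chudnovsky and P. Seymour, Claw-free graphs I and II (orientable and non-orientable prismatic graphs), *J. Combin. Theory Ser. B* 97 (2007) and 98 (2008).

[5] M. Chudnovsky and P. Seymour, Claw-free graphs V. Global structure, *J. Combin. Theory Ser. B* 98 (2008), 1373–1410.

[6] R. Javadi and S. Hajebi, Edge clique cover of claw-free graphs, *J. Graph Theory* 90 (2019), 311–405; arXiv:1608.07723.

[7] R. Javadi, Z. Maleki and B. Omoomi, Local clique covering of claw-free graphs, *J. Graph Theory* 81 (2016), 92–104.

[8] A. D. King and B. A. Reed, Claw-free graphs, skeletal graphs, and a stronger conjecture on $\omega$, $\Delta$, and $\chi$, arXiv:1212.3036.
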